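# The number of geodesics in random planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier and Guitter showed that two vertices at distance $d$ in a large random quadrangulation are joined by about $3\cdot2^d$ geodesics on average. We determine the actual number. With high probability it is $\exp(\gamma d+O(\sqrt{d\log n}+\log n))$ for all pairs of vertices simultaneously, where $1.66<e^\gamma<1.80$. The same law, with a model-dependent $\gamma$, holds for general bipartite Boltzmann maps. For two random vertices of a quadrangulation we also prove a central limit theorem. The proofs rest on an exact description of the union of all geodesics between two vertices as a subcritical branching process.

## 1. Introduction

Maps are finite and planar, and may have multiple edges. Let $d(u,v)$ be the graph distance. Let $N(u,v)$ be the number of geodesics from $u$ to $v$, counted as sequences of edges.

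### Previous results

Bouttier and Guitter [1] found that in a large uniform quadrangulation with two marked vertices at distance $i\gg1$, the *mean* of $N$ is asymptotic to $3\cdot2^i$. They also computed the mean number of non-crossing $k$-tuples of geodesics. When maps are weighted by their number of non-crossing pairs, they found that such a pair has on average $i/3$ contacts.

Later work describes where geodesics go. Miermont [2] and Le Gall [3] proved that geodesics between typical points are macroscopically unique. Miller and Qian [4] treated all pairs of points of the Brownian sphere. In the infinite quadrangulation, Curien, Ménard and Miermont [5] showed that all geodesic rays share infinitely many vertices, using a regenerative set of density $1/3$. Dieuleveut [6] and Mourichoux [7] described the map near a long geodesic.

To my knowledge, the averages of [1] have remained the best results on the size of $N$, and even the existence of a typical growth rate was unknown.

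### New results

Fix weights $g_1,g_2,\ldots\ge0$, and give a bipartite map the weight $\mathrm{wt}=\prod_f g_{\deg(f)/2}$, the product being over faces. A *triple* $(\mathfrak m,e,v)$ consists of a bipartite map, a vertex $v$, and an oriented edge $e$ leading one step closer to $v$. We write $u$ for the origin of $e$.

For $i\ge1$, let $R_i-1$ be the total weight of triples with $d(u,v)\le i$, and put $R=\lim R_i$. The weights are *admissible* if $1<R<\infty$. Let $\mathcal Z_n$ be the total weight of rooted maps with $n$ edges, and let $M_n$ be such a map sampled proportionally to its weight. Uniform quadrangulations correspond to $g_2=1/12$, with all other weights zero, and then $R=2$.

**Theorem 1 (all pairs).** For any admissible weights there is $\gamma\in(0,\log R)$ with the following property. For every $A>0$ there is $C$ such that, whenever $n\ge2$ and $\mathcal Z_n\ge n^{-A}$, with probability at least $1-n^{-A}$,
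$$|\log N(u,v)-\gamma\,d(u,v)|\le C\Big(\sqrt{d(u,v)\log n}+\log n\Big)\quad\text{for all vertices }u,v\text{ of }M_n.$$
For quadrangulations, $1.66<e^\gamma<1.80$.

A polynomial lower bound on $\mathcal Z_n$ holds, at feasible sizes, for uniform $2p$-angulations, uniform bipartite maps, and the maps with large faces of [8].

Thus in a typical quadrangulation, *every* pair at distance $d\ge C\log n$ has between $1.66^d$ and $1.8^d$ geodesics. No such pair comes close to the mean $3\cdot2^d$, including the exceptional pairs of [1].

**Theorem 2 (fluctuations).** Take a uniform rooted quadrangulation with $n$ faces and two independent uniform vertices $u,v$. Condition on $d(u,v)=i$. There is a constant $\sigma\in(0,\infty)$ such that, if $i\to\infty$ and $i=O(n^{1/4})$, then
$$\frac{\log N(u,v)-\gamma i}{\sigma\sqrt i}\ \Longrightarrow\ \mathcal N(0,1).$$
Moreover, in probability, $(1/3+o(1))i$ vertices lie on every geodesic from $u$ to $v$, and $(3+o(1))i$ vertices lie on at least one.

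This is the ensemble of [1], and the theorem covers both regimes considered there. The exact law of the union of the geodesics is given by Theorem 4. We do not obtain closed forms for $\gamma$ and $\sigma$.

Throughout, $c,C$ denote positive constants that may depend on the weights.

## 2. A uniform bound on the two-point function

For a sequence $r$ with $r_j=0$ for $j\le0$, let $P_k(i;r)$ be the weighted number of $\pm1$ paths of length $2k-1$ from $i$ to $i-1$, where each down step $j\to j-1$ has weight $r_j$. We use the standard equations [9, 10]
$$R_i=1+\sum_kg_kP_k\big(i;(R_j)_{j\ge1}\big).\tag{1}$$
We also use the admissibility criterion [11]: the numbers $\pi_0=1/R$ and $\pi_k=g_k\binom{2k-1}{k}R^{k-1}$ form a probability distribution with mean at most $1$.

**Lemma 3.** For all admissible weights and all $i\ge1$,
$$\frac{R_i}R\ge r_i:=\frac{i(i+3)}{(i+1)(i+2)}=1-\frac2{(i+1)(i+2)}.$$

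For quadrangulations equality holds [9].

*Proof.* We first show that
$$P_k(i;r)\ge\tbinom{2k-1}k\big(1-k(1-r_i)\big).\tag{2}$$
Put
$$y_j(\theta)=\frac{\sin((j+2)\theta)\cot\theta-(j+2)\cos((j+2)\theta)}{j+1}=\frac{2\sin^2\theta\;C_j^{(2)}(\cos\theta)}{j+1},$$
where $C^{(2)}_j$ is the Gegenbauer polynomial. These functions are orthogonal on $[0,\pi]$ and satisfy $2\cos\theta\,y_j=y_{j+1}+r_jy_{j-1}$. So $P_k(i;r)$ equals $\int_0^\pi(2\cos\theta)^{2k-1}y_iy_{i-1}\,d\theta$ up to a factor independent of $k$.

Product-to-sum formulas give
$$i(i+1)y_iy_{i-1}=\tbinom{i+2}2\cos\theta-\sum_{j=0}^i(2j+1)\cos((2j+1)\theta)+\tbinom{i+1}2\cos((2i+3)\theta).$$
Integrate, and fix the factor using $P_1(i;r)=r_i$. This gives
$$P_k(i;r)=\tbinom{2k-1}k-(1-r_i)\sum_{j=0}^i(2j+1)\tbinom{2k-1}{k+j}+\tfrac i{i+2}\tbinom{2k-1}{k+i+1}.$$
The summand equals $t_j-t_{j+1}$, where $t_j=(k+j)\binom{2k-1}{k+j}$. The sum is therefore at most $t_0$, which proves (2).

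Now consider a branching process with integer types. An individual of type $i$ has $k$ children with probability $\pi_k$. Their types are the starting heights of the down steps of a uniform path of length $2k-1$ from $i$ to $i-1$. The process dies out almost surely. Iterating (1) shows that $R_i/R$ is the probability that, starting from type $i$, all types are positive.

Hence $R_i/R=\lim_n\Phi^n(\mathbf 1)_i$, where
$$\Phi(s)_i=\pi_0+\sum_{k\ge1}\pi_kP_k(i;s)\big/\tbinom{2k-1}k .$$
The map $\Phi$ is monotone. By (2) and $\sum k\pi_k\le1$, we have $\Phi(r)\ge r$. So $\Phi^n(\mathbf 1)\ge r$ for all $n$. ∎

## 3. The union of the geodesics

The *network* of a triple is the union of all geodesics from $u$ to $v$, rooted at $e$. The *level* of a vertex is its distance from $u$, and the *height* is $H=d(u,v)$.

Abstractly, a network is a map with integer levels that change by one along each edge, in which every edge lies on an increasing path from a source $u$ at level $0$ to a sink $v$. It is rooted at an edge leaving $u$. We call its faces *cells*.

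### Growing a network

Call a corner *lateral* if it lies between an incoming and an outgoing edge, and *extremal* otherwise. Each vertex other than $u,v$ has at least two lateral corners. Each cell has at least two extremal corners. By Euler's formula,
$$2(\#\text{vertices}-2)+2\,\#\text{cells}=2\,\#\text{edges},$$
which is the total number of corners. So both lower bounds are equalities.

It follows that the incoming edges at each vertex are consecutive. Also, the contour of each cell consists of two increasing paths with a common *length* $\ell\ge1$. We say that the cell is *born* at its bottom vertex, at some level $h$, *dies* at level $h+\ell$, and *crosses* the levels strictly between.

Extend the level function to each cell so that its level sets are arcs joining the two sides. The extension has no saddle, and no local extremum except $u$ and $v$. So every intermediate level set is a single circle. Reading these circles upwards shows that networks correspond bijectively to terminating runs of the following procedure.

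1. Start with $u$ and one *initial cell* born at $u$. Every cell receives a length when it is born.
2. Each vertex $x$ at the current level emits $\xi_x\ge1$ edges, and $\xi_x-1$ cells are born between them. All edges leaving the level are cyclically ordered, and consecutive ones are separated by a cell. At level $0$ the initial cell separates the last edge from the first, which is the root.
3. Whenever a cell dies at the next level, identify the upper endpoints of the two edges beside it. If all cells die, the resulting vertex is $v$ and we stop. Otherwise repeat from step 2.

Say that a vertex other than $u,v$ is *owned* by the crossing cell immediately to its left. A cell of length $\ell$ then owns $\ell-1$ vertices, one at each level it crosses.

The *family* of a vertex consists of the ordered list of cells born there, with their lengths, the vertices these cells own, the cells born at those vertices, and so on. Its *height* is its last death level minus the level of the starting vertex, or $0$ if it is empty. A network is encoded by the family of $u$, which can be any finite nonempty family and has height $H$.

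### Filling the cells

A *filling of length $j$* is a bipartite map of the disc with simple boundary of length $2j$, labelled $0,1,\dots,j,j-1,\dots,1$ from a marked vertex, that satisfies the following condition:

> Every nonempty path of inner edges between boundary vertices with labels $a,b$ has length greater than $|a-b|$.

Let $F_j$ be the total weight of these fillings, counting inner faces only.

Cutting a triple along its network gives a filling of each cell. Indeed, a path violating the condition would extend along the network to a geodesic from $u$ to $v$, so its edges would belong to the network.

Conversely, glue arbitrary fillings into the cells of a network. A path from $u$ to $v$ decomposes into network edges and excursions inside cells. Each excursion is strictly longer than its change of level. So the geodesics are exactly the increasing paths of the network from $u$ to $v$.

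Thus triples correspond bijectively to networks with filled cells, and weights are preserved. Give each cell of length $j$ the weight $F_j$. Then families of height at most $i$ have total weight $R_i$. A family is a sequence of cells with their descendants, so
$$1-\frac1{R_i}=\sum_{j=1}^iF_j\,R_{i-1}R_{i-2}\cdots R_{i-j+1}.\tag{3}$$
Letting $i\to\infty$, monotone convergence shows that
$$q_j=F_jR^j/(R-1)$$
is a probability distribution on $\{1,2,\dots\}$.

Put $T_i=(R_1\cdots R_i)^{-1}$ and $T_0=1$. Then (3) reads $T_i=T_{i-1}-\sum_{j\le i}F_jT_{i-j}$, that is,
$$1-t+\sum_{j\ge1}F_jt^j=\Big(\sum_{i\ge0}T_it^i\Big)^{-1}.\tag{4}$$
This can also be read as Viennot's inversion formula for heaps of segments [12].

Let $\mathbb P=\mathrm{wt}/(R-1)$ be the Boltzmann law on triples. Geometric variables take values in $\{1,2,\dots\}$.

**Theorem 4.** Under $\mathbb P$, the network is produced by the growth procedure with independent choices. Each $\xi_x$ is geometric with mean $R$, and each length has law $q$. Given the network, the fillings are independent, with laws $\mathrm{wt}/F_\ell$.

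*Proof.* With these choices, a vertex other than $u$ gives birth to $k$ cells with probability $R^{-1}(1-1/R)^k$. Its family therefore equals a given finite family with probability
$$\frac1R\prod_{\text{cells}}\Big(1-\frac1R\Big)q_\ell\,R^{-(\ell-1)}=\frac1R\prod_{\text{cells}}F_\ell .$$
At $u$ the initial cell changes the prefactor to $1/(R-1)$. The theorem follows from the bijection. ∎

In particular, the family of a vertex other than $u$ has height at most $a\ge1$ with probability $R_a/R$.

## 4. The open process

The *open process* is the growth procedure of Theorem 4 with an initial cell of infinite length. We write $\mathbf P,\mathbf E$ for its law and expectation. The vertices along the initial cell, one at each level, carry i.i.d. families.

In either process, let $K_h$ be the number of vertices at level $h$, and let $N(x)$ be the number of increasing paths from $u$ to $x$. Put
$$W_h=\sum_{x\text{ at level }h}N(x).$$
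Let $\mathcal F_h$ be generated by the length of the initial cell and by all choices made at levels below $h$. Until the process stops,
$$W_{h+1}=\sum_{x\text{ at level }h}N(x)\,\xi_x.\tag{5}$$
So in the open process $W_h$ is nondecreasing and $\mathbf EW_h=R^h$.

### Regeneration

The open process starts afresh whenever $K_h=1$. Let $\tau=\min\{h\ge1:K_h=1\}$. By independence of the families and Lemma 3,
$$\rho_h:=\mathbf P(K_h=1)=\prod_{a=1}^h\frac{R_a}R\ \downarrow\ \rho\ge\frac13,\qquad \delta_h:=\rho_{h-1}-\rho_h\le\frac2{h^2}.$$
For quadrangulations $\rho=1/3$.

**Lemma 5.**

(a) $K_h$ is geometric with mean $1/\rho_h\le3$.

(b) The mean number of cells born at the vertices owned by a cell, $\mu=(R-1)\sum_j(j-1)q_j$, equals $1-\rho\le2/3$.

(c) $\mathbf E\tau=1/\rho$, $\ \mathbf E\sum_{h<\tau}K_h=1/\rho^2$, and $\mathbf P(\tau>m)\le\mathbf E[K_m;\tau>m]\le Cm^{-2}$.

Part (a) is a discrete form of a familiar property of splitting trees [13].

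*Proof.* (a) Let $\psi_a(t)$ be the generating function of the number of cells of a family that cross the level $a$ units above its starting vertex. Then $\Pi_h:=\mathbf E\,t^{K_h-1}=\psi_1\cdots\psi_h$. Decomposing a family at its starting vertex gives
$$\frac1{\psi_h}=R-(R-1)\Big(\sum_{j\le h}q_j\frac{\Pi_{h-1}}{\Pi_{h-j}}+t\,\Pi_{h-1}\sum_{j>h}q_j\Big).$$
Divide by $\Pi_{h-1}$. By induction $1/\Pi_h$ is affine in $t$, so $K_h$ is geometric.

(b) Counting crossing cells by birth level gives
$$\mathbf EK_h=1+(R-1)\sum_{a=1}^h\mathbf EK_{h-a}\sum_{j>a}q_j.$$
By monotone convergence, $1/\rho=1+\mu/\rho$.

(c) Decomposing at the last regeneration gives
$$1=\sum_{a\le m}\rho_{m-a}\mathbf P(\tau>a),\qquad \rho_m^{-1}=\sum_{a\le m}\rho_{m-a}\mathbf E[K_a;\tau>a].$$
With $\delta(s)=\sum_{h\ge1}\delta_hs^h$, these identities become
$$\sum_m\mathbf P(\tau>m)s^m=\frac1{1-\delta(s)},\qquad \sum_m\mathbf E[K_m;\tau>m]s^m=\frac{1+\sum_{h\ge1}(\rho_h^{-1}-\rho_{h-1}^{-1})s^h}{1-\delta(s)}.$$
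Setting $s=1$ gives the two expectations.

In a composition of $m$ into $k$ parts, some part is at least $m/k$. Hence $[s^m]\delta(s)^k\le2k^3m^{-2}(2/3)^{k-1}$, and summing over $k$ gives $\mathbf P(\tau>m)=O(m^{-2})$. The second series is then a product of two series with coefficients $O(m^{-2})$, so its coefficients are also $O(m^{-2})$. ∎

### Paths from a single vertex

For $0<|\beta|\le1/2$, define
$$S_h=\sum_{x\text{ at level }h}N(x)^\beta\quad\text{if }\beta>0,\qquad S_h=W_h^\beta\quad\text{if }\beta<0.$$
In both cases $W_h^\beta\le S_h$, with equality when $K_h=1$. The use of such fractional moments is borrowed from directed polymers [14].

For $0<h<H$, let $h^+$ be the last death level of a cell crossing level $h$. Let $0^+$ be the length of the initial cell. Then $h^+$ is $\mathcal F_h$-measurable. In the open process $H=h^+=\infty$.

**Lemma 6.** In either process, on the event $\{h<H,\ h+m\le h^+\}$, the conditional expectation of $S_{h+m}$ given $\mathcal F_h$ is at most $S_h\,\mathbf ES_m$.

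*Proof.* Fix $x$ at level $h$. By induction, at each level below $h^+$ the vertices reachable from $x$ form an interval, and the cells separating them within this interval were born at vertices reachable from $x$. The cell defining $h^+$ lies outside the interval and keeps its two ends apart.

So, given $\mathcal F_h$, the graph reachable from $x$ evolves as a copy of the open process up to level $h^+$. The only difference is that its two extreme vertices may be identified at level $h^+$. The copies for different $x$ are dependent, which will not matter.

Let $N(x,y)$ count increasing paths from $x$ to $y$, where $y$ is at level $h+m$. If $\beta>0$, subadditivity of $t\mapsto t^\beta$ gives
$$S_{h+m}\le\sum_xN(x)^\beta\sum_yN(x,y)^\beta.$$
Identifying two vertices can only decrease the inner sum, so its conditional mean is at most $\mathbf ES_m$.

If $\beta<0$, convexity gives
$$W_{h+m}^\beta\le W_h^\beta\sum_x\frac{N(x)}{W_h}\Big(\sum_yN(x,y)\Big)^\beta,$$
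and each inner sum has the law of $W_m$ under $\mathbf P$. ∎

### Exponential moments

Let $\Xi=\max\big(\tau,\ \log W_\tau/\log(2R)\big)$. Then
$$\mathbf P(\Xi>m)\le\mathbf P(\tau>m)+\mathbf P(W_m>(2R)^m)\le Cm^{-2}.\tag{6}$$
We may therefore define
$$\gamma=\rho\,\mathbf E\log W_\tau,\qquad Y_n=\log W_n-\gamma n.$$
Then $\mathbf EY_\tau=0$ and $|Y_\tau|\le C\,\Xi$. The bound (6) alone does not give $Y_\tau$ a finite variance. We obtain this by a bootstrap.

**Proposition 7.** We have $\mathbf EY_\tau^2<\infty$. There is $C_0\ge1$ such that, for all $n\ge0$ and $0<|\beta|\le1/2$,
$$\mathbf ES_n\le C_0\exp\big(\beta\gamma n+C_0\beta^2n\big).$$

*Proof.* Put $m=\lceil1/|\beta|\rceil$, $\tau'=\min(\tau,m)$ and $\kappa_m=1+\mathbf E[Y_\tau^2;\Xi\le m]$. We claim that
$$\mathbf E\big[S_{\tau'}e^{-\beta\gamma\tau'}\big]\le1+C_1\beta^2\kappa_m.\tag{7}$$

On $\{\Xi\le m\}$ the integrand is $e^{\beta Y_\tau}$, and $|\beta Y_\tau|\le C$. By Taylor's formula and $\mathbf EY_\tau=0$, this event contributes at most
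$$1+|\beta|\,\mathbf E[|Y_\tau|;\Xi>m]+C\beta^2\kappa_m.$$
The middle term is $O(\beta^2)$ by (6).

On $\{\Xi>m\}$ we use $e^{-\beta\gamma\tau'}\le C$. If $\beta<0$, then $S_{\tau'}\le1$ and the contribution is $O(m^{-2})$. If $\beta>0$, then
$$S_{\tau'}\le K_{\tau'}W_m^\beta\le CK_{\tau'}+CK_m\big(W_m/(2R)^m\big)^{1/2}.$$
The first term contributes $O(m^{-2})$ by (6) and Lemma 5(c). The second contributes $O(2^{-m/2})$ by Cauchy–Schwarz and Lemma 5(a). This proves (7).

Let $\lambda=\beta\gamma+C_1\beta^2\kappa_m$ and $s_n=e^{-\lambda n}\mathbf ES_n$. Since $\tau'\ge1$, (7) gives $\mathbf E[S_{\tau'}e^{-\lambda\tau'}]\le1$. For $n\ge m$, Lemma 6 applied at $\tau'$ then gives
$$s_n\le\mathbf E\big[S_{\tau'}e^{-\lambda\tau'}s_{n-\tau'}\big]\le\max_{k<n}s_k.$$
For $n<m$ we have $s_n\le C$. Indeed, $S_n\le1$ if $\beta<0$, while $\mathbf ES_n\le(\mathbf EK_n^2)^{1/2}R^{\beta n}$ if $\beta>0$. Hence, for all $n$,
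$$\mathbf ES_n\le C\exp\big(\beta\gamma n+C_1\beta^2\kappa_mn\big).\tag{8}$$

By (6), $\kappa_m\le C\log m$. Taking $\beta=\pm n^{-0.6}$ in (8) gives $\mathbf E\exp(n^{-0.6}|Y_n|)\le C$ for $n\ge4$. Therefore
$$\mathbf EY_\tau^2\le\mathbf E\tau^{1.4}+\sum_{n\ge1}\mathbf E\big[Y_n^2;|Y_n|>n^{0.7}\big]<\infty,$$
because the $n$th term is $O(n^{1.2}e^{-n^{0.1}/2})$. So $\kappa_m$ is bounded, and (8) is the desired estimate. ∎

**Corollary 8.** Put $\sigma^2=\rho\,\mathbf EY_\tau^2$. In the open process, $Y_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$. Almost surely, $\#\{h\le n:K_h=1\}\sim\rho n$ and $\sum_{h\le n}K_h\sim n/\rho$. For quadrangulations, $\sigma>0$.

*Proof.* The increments of $Y$ between regenerations are i.i.d. copies of $Y_\tau$. The block containing level $n$ contributes a tight error, since its value of $\Xi$ exceeds $t$ with probability at most $\mathbf E[\tau;\Xi>t]$. The limits follow from Anscombe's central limit theorem, the renewal-reward theorem and Lemma 5(c).

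For quadrangulations, (3) gives $q_1=1/2$. So $Y_\tau$ takes both values $-\gamma$ and $\log2-\gamma$ with positive probability. ∎

### Bounds on $\gamma$

Let
$$L(p)=\sum_{k\ge1}(1-p)^k\log(1+1/k)$$
be the expected logarithm of a geometric variable with mean $1/p$. The function $(a_x)\mapsto\mathbf E\log\sum_xa_x\xi_x$ is concave and symmetric on probability vectors. It is therefore smallest at a point mass and largest at the uniform vector.

Apply this to (5) with $a_x=N(x)/W_h$. A sum of $K_h$ independent copies of $\xi$ is geometric with mean $R/\rho_h$, so
$$L(1/R)\le\mathbf E\log(W_{h+1}/W_h)\le L(\rho_h/R)-L(\rho_h).$$
Proposition 7 with $\beta=\pm n^{-1/2}$ gives $\mathbf E\log W_n/n\to\gamma$. Hence
$$0<L(1/R)\le\gamma\le L(\rho/R)-L(\rho)<\log R,$$
where the last inequality uses $\log(1+1/k)<1/k$.

For quadrangulations, the first eight terms of each series give $L(1/2)>0.507>\log1.66$ and
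$$L(\tfrac16)-L(\tfrac13)=\log2-\sum_{k\ge1}\big((\tfrac56)^k-(\tfrac23)^k\big)\big(\tfrac1k-\log(1+\tfrac1k)\big)<0.587<\log1.8.$$

## 5. Proof of Theorem 1

Work under $\mathbb P$. Put $h_0=0$ and $h_{k+1}=h_k^+$, until the first index $J$ with $h_J=H$. Set $h_k=H$ for $k>J$.

Give the cells born at $u$ generation $1$, their children generation $2$, and so on. A cell born below level $h_k$ dies by level $h_{k+1}$. Every child is born strictly before its parent dies. By induction, all cells of generation $k$ die by level $h_{k+1}$. So $J>k+1$ requires a cell of generation $k+1$, and Lemma 5(b) gives
$$\mathbb P(J>k+1)\le R\,(2/3)^k.\tag{9}$$

By Lemma 6 and Proposition 7,
$$C_0^{-\min(k,J)}\,S_{h_k}\exp\big(-(\beta\gamma+C_0\beta^2)h_k\big),\qquad k\ge0,$$
is a nonnegative supermartingale for $(\mathcal F_{h_k})$, started at $1$. Also $S_H=N^\beta$, where $N=N(u,v)$. By Fatou's lemma and Markov's inequality, outside an event of probability $e^{-y}$,
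$$\beta(\log N-\gamma H)\le C_0\beta^2H+J\log C_0+y.$$

Fix $i\ge1$ and $y\ge1$, and take $\beta=\pm\min(1/2,\sqrt{y/i})$. By (9), $\mathbb P(J>3y+2)\le Re^{-y}$. We obtain
$$\mathbb P\Big(H=i,\ |\log N-\gamma i|>C(\sqrt{iy}+y)\Big)\le(R+2)e^{-y}.\tag{10}$$

Call a pair of vertices *bad* if $|\log N-\gamma d|>C(\sqrt{dy}+y)$. An unrooted map with $n$ edges and a bad pair has at most $2n$ rootings. It also yields at least one triple in the event (10), for some $i\le n$. So $M_n$ has a bad pair with probability at most
$$2n^2(R-1)(R+2)e^{-y}/\mathcal Z_n.$$
Take $y$ to be a sufficiently large multiple of $\log n$. ∎

## 6. The area of a long cell

From now on we consider quadrangulations. *Area* means number of quadrangles, and $V$ is the total area. To prove Theorem 2 we must condition on $V=n$, which requires a local limit theorem.

With $\zeta^2=3\omega/2$, the product formula for $\sinh$ shows that $(\zeta/\sinh\zeta)^2=\mathbb Ee^{-\omega U}$, where $U>0$ is a sum of independent exponential variables. Applying $1-\omega\,\partial_\omega$ gives
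$$\Psi(\omega):=\frac{\zeta^3\cosh\zeta}{\sinh^3\zeta}=\mathbb E\big[(1+\omega U)e^{-\omega U}\big].$$
Hence $\Psi(\sqrt\lambda)$ is the Laplace transform of the probability density
$$p(y)=\frac{y^{-5/2}}{4\sqrt\pi}\,\mathbb E\big[U^3e^{-U^2/(4y)}\big].$$
The function $y^{5/2}p(y)$ is continuous and positive on $(0,\infty]$.

**Proposition 9.** As $j\to\infty$, we have $q_j\sim\frac43j^{-3}$ and $\mathbb P(H=j)\sim8j^{-3}$. Let $V_j$ be the area of a random filling of length $j$. For each $\varepsilon>0$, uniformly in $n\ge\varepsilon j^4$,
$$\mathbb P(V_j=n)\sim\mathbb P(V=n\mid H=j)\sim j^{-4}p(n/j^4).$$

*Proof.* In this proof $R,R_j,F_j$ are functions of $g_2=z/12$. Put $w=\sqrt{1-z}$. The formula of [9], recalled in [1], can be written
$$R=\frac2{1+w},\qquad R_j=R\,\frac{[j][j+3]}{[j+1][j+2]},\qquad[k]=\frac{\sinh k\alpha}{\sinh\alpha},\qquad\sinh^2\alpha=\frac{3w}{2(1-w)}.$$
Define
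$$b_k=\frac{[k+1]}{[k+3]}-\frac{[k]}{[k+2]}=\frac{[2]}{[k+2][k+3]},\qquad B(s)=\sum_{k\ge0}b_ks^k,\qquad I(s)=\frac{1-s}{B(s)}=\sum_kI_ks^k.$$
We have $T_k=R^{-k}[3][k+1]/[k+3]$. So (4) and the formula for $R_j$ give, for $j\ge2$,
$$2^jF_j=(1+w)^jI_j/[3],\qquad R_j-R_{j-1}=R\,(b_{j-2}-b_{j-1}).\tag{11}$$
We will also use
$$b_{k-1}-b_k=\frac{2[2]\cosh((k+2)\alpha)}{[k+1][k+2][k+3]}.\tag{12}$$

Let $f_j(z)$ be either $\frac34j^32^jF_j$ or $\frac18j^3(R_j-R_{j-1})$, and put $\omega=j^2w$. We prove the following for large $j$.

* (i) The $f_j$ are analytic and uniformly bounded on a fixed domain $\Delta=\{|z|<1+\eta,\ |\arg(1-z)|<3\pi/4\}$. Moreover $|f_j(e^{\mathrm i\theta})|\le Ce^{-cj|\theta|^{1/4}}$ for $|\theta|\le\pi$.
* (ii) As functions of $\omega$, they are analytic and uniformly bounded on a fixed disc about $0$, and have no linear term.
* (iii) If $j\to\infty$ and $\omega\to\omega_0$, either in that disc or with $|z|=1$, then $f_j\to\Psi(\omega_0)$.

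**Near $z=1$.** Here $\alpha^2=\frac32w+O(w^2)$ is analytic in $w$. Fix a small $\alpha_0$. Suppose that either $|\alpha|\le1/j$, or $|\alpha|\le\alpha_0$ and $|\arg\alpha|\le\pi/4$. For $1\le k\le j+3$,
$$|[k]|\ge cke^{0.6k|\alpha|},\qquad|\cosh(k\alpha)/[k]|\le C(1+k|\alpha|)/k.$$
So, for $1\le k\le j$,
$$|b_k|\le Ck^{-2}e^{-k|\alpha|},\qquad|b_{k-1}-b_k|\le Ck^{-3}e^{-k|\alpha|}.\tag{13}$$
If $\omega\to\omega_0$ and $k=j-O(1)$, then (12) gives $j^3(b_{k-1}-b_k)\to4\Psi(\omega_0)$.

We transfer these estimates to $I_j$ by a Banach algebra argument in the spirit of [15]. At $\alpha=0$, the series $B$ is
$$B_0(s)=\sum_k\frac{2s^k}{(k+2)(k+3)},\qquad B_0(1)=1.$$
Its coefficients decrease strictly to zero, so $(1-s)B_0(s)$ vanishes in the closed unit disc only at $s=1$. By Wiener's lemma, $B_0$ is invertible in the algebra $\ell^1$ of absolutely summable power series.

Let $\tilde B=\sum_{k\le j}b_ke^{k|\alpha|}s^k$. By (13), $\tilde B\to B_0$ in $\ell^1$ as $j\to\infty$ and $\alpha\to0$. So $1/\tilde B$ is bounded in $\ell^1$ for $\alpha_0$ small and $j$ large, and it tends to $1/B_0$ in that limit.

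Put $G=1/B$ and $D=(1-s)B$. Differentiating three times gives
$$I'''=-D'''G^2+6B'D''G^3-6(B')^2D'G^4.\tag{14}$$
Weight the $k$th coefficient of each series by $e^{k|\alpha|}$, and consider only $k\le j-3$. The weighted coefficients of $G$ are those of $1/\tilde B$. By (13), the weighted coefficients are

* $O(1)$ for $D'''$;
* $O((k+1)^{-2})$ for $D'$;
* $O(\log(k+2)/(k+1))$ for $B'D''$ and $(B')^2$.

The coefficient of $s^{j-3}$ in (14) therefore gives $|I_j|\le Cj^{-3}e^{-j|\alpha|}$.

If $\omega\to\omega_0$, the last two terms of (14) contribute $o(1)$, since each convolves a sequence decaying uniformly to zero with one that converges in $\ell^1$. The contribution of the first term tends to $4\Psi(\omega_0)/B_0(1)^2$. Hence $j^3I_j\to4\Psi(\omega_0)$.

Now $(1+w)^j=\exp(O(j|\alpha|^2))$. So (11) gives $|f_j|\le Ce^{-j|\alpha|/2}$ for $\alpha_0$ small, as well as (iii). Next,
$$R_k=\frac{2r_k}{1+w}\Big(1+\tfrac23\alpha^2+O(\alpha^4)\Big)$$
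has no linear term in $w$. By (4), neither has $F_j$. This proves (ii), and also (i) near $z=1$.

**Away from $z=1$.** Let $|z|=1$ and $z\ne1$. Choose the sign of $\alpha$ so that $\chi=e^{-2\alpha}$ satisfies $|\chi|\le1$. Since $|1-w^2|=1$,
$$3/|\chi|\ge|\chi+1+\chi^{-1}|=3\,|1+w|/|1-w|=3|1+w|^2.$$
Also $|1+w|>1$ and $b_k=O(|\chi|^k)$. So $B$ is analytic on a neighbourhood of the disc $|s|\le|1+w|=2/|R|$.

On this disc, (4) reads
$$[3]\,B(s)\Big(1-Rs+\sum_jF_j(Rs)^j\Big)=1-s.$$
The sum converges because $2^j|F_j|\le q_j$. So $B$ can vanish in the disc only at $s=1$, and there $B(1)=\chi\ne0$.

By compactness and Cauchy's estimate, both quantities in (11) are $O(e^{-cj})$ on a neighbourhood of any closed arc of the unit circle avoiding $1$. Together with $|f_j(z)|\le f_j(1)$ for $|z|\le1$, this completes (i).

**Coefficients.** By (iii), $f_j(1)\to1$, which gives the asymptotics of $q_j$ and $\mathbb P(H=j)$. For the local estimates, we may pass to a subsequence with $n/j^4\to y\in[\varepsilon,\infty]$.

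If $y<\infty$, then (i), (iii) and dominated convergence give
$$j^4[z^n]f_j=\frac1{2\pi}\int_{-\pi j^4}^{\pi j^4}f_j(e^{\mathrm it/j^4})e^{-\mathrm itn/j^4}dt\longrightarrow\frac1{2\pi}\int_{\mathbb R}\Psi(\sqrt{-\mathrm it})e^{-\mathrm ity}dt=p(y).$$

If $y=\infty$, use (ii) to write $f_j=f_j(1)+a_j\omega^2+\omega^3e_j(z)$. By (i) and (ii), the $e_j$ are uniformly bounded on $\Delta$. By (ii) and (iii), $e_j(1+t/n)\to\Psi'''(0)/6=\mathbb EU^3/3$ for fixed $t$. The first two terms of $f_j$ are affine in $z$ and do not contribute. Dominated convergence on the standard Hankel contour [16] gives
$$[z^n]f_j=j^6[z^n](1-z)^{3/2}e_j(z)\sim\frac{j^6n^{-5/2}\,\mathbb EU^3}{3\,\Gamma(-3/2)}\sim j^{-4}p(n/j^4).\qquad∎$$

## 7. Proof of Theorem 2

Write $\mathbb P_i=\mathbb P(\,\cdot\mid H=i)$.

**Step 1: there is one long cell.** Give each potential cell an *address* $a$, which records its ancestral line: the rank of each ancestor among the cells born at its vertex, and the level of that vertex. Lengths and offspring numbers can be sampled independently for all addresses.

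Let $\nu_a$ be the probability that address $a$ occurs. By Lemma 5(b),
$$\sum_a\nu_a=\frac2{1-2/3}=6.$$
Fix $a$ with $\nu_a>0$, and fix $k\ge0$. Let $E_i(a,k)$ be the event that $a$ occurs and dies at level $i-k$. By Proposition 9, its probability is asymptotic to $\frac43\nu_ai^{-3}$.

Given $E_i(a,k)$, the cells other than $a$ and its descendants form a finite configuration whose law does not depend on $i$. The vertices owned by $a$ carry independent families. Therefore
$$\mathbb P(H\le i\mid E_i(a,k))\to\prod_{b>k}r_b=\frac{k+1}{k+3},\qquad\mathbb P(H\le i-1\mid E_i(a,k))\to\frac k{k+2}.$$
Since $\mathbb P(H=i)\sim8i^{-3}$, it follows that
$$\mathbb P_i(E_i(a,k))\to\frac{\nu_a}6\cdot\frac2{(k+2)(k+3)}.$$

These limits sum to $1$. Two distinct such events intersect with $\mathbb P$-probability $O(i^{-6})$. So finitely many of them, asymptotically disjoint, carry all but an arbitrarily small part of $\mathbb P_i$.

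**Step 2: limit theorems under $\mathbb P_i$.** Condition on $E_i(a,k)$, and put $i'=i-\lceil i^{1/4}\rceil$. For large $i$, the process agrees up to level $i'$ with the process in which $a$ has infinite length.

In the latter process there is almost surely a level at which $a$ is the only crossing cell. Indeed, the cells not descending from $a$ are finite in number, and the families along $a$ regenerate infinitely often by Lemma 5. From the first such level onwards we see an open process independent of the past. So Corollary 8 applies at level $i'$, and its Gaussian limit is independent of $\xi_u$.

Now condition further on $H=i$, an event whose conditional probability has a positive limit. The families of the vertices owned by $a$ below level $i'$ all die before level $i$ with probability at least $\prod_{b\ge i-i'}r_b\to1$. So, up to an event of probability $o(1)$, the event $\{H=i\}$ is determined by the families of the vertices owned by $a$ at levels at least $i'$. These are independent of the network up to level $i'$. The limits therefore survive the conditioning.

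The remaining levels are negligible. By (5), given $E_i(a,k)$, the variable $\mathbf 1_{H=i}\,N/W_{i'}$ has mean at most $2^{i-i'}$. Hence on $\{H=i\}$,
$$0\le\log N-\log W_{i'}=o(\sqrt i)\quad\text{in probability}.$$
By Lemma 5(a), these levels contain $o(i)$ vertices in probability.

Finally, a vertex at level $h$ of the network lies on every geodesic exactly when $K_h=1$. By Step 1, all conclusions of Theorem 2 hold under $\mathbb P_i$. They hold jointly with the convergence in law of $\xi_u$ to a finite variable independent of the Gaussian limit.

**Step 3: fixing the area.** Let $n\ge\varepsilon i^4$. The total area of the fillings of a family has generating function $1/(1+\sqrt{1-z})$, so its tail is $O(t^{-1/2})$.

Given $E_i(a,k)$, the area $V'$ outside the cell $a$ is the sum of a tight variable and at most $i$ independent family areas. So $V'\le i^3$ with probability tending to $1$, also after conditioning on $H=i$.

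The cell $a$ has length $j=i-O(1)$. Proposition 9 and the continuity and positivity of $y^{5/2}p(y)$ on $(0,\infty]$ give, uniformly in $0\le m\le i^3$,
$$\mathbb P(V_j=n-m)\sim\mathbb P_i(V=n).$$
The filling of $a$ is independent of the other fillings given the network. So, on a set of networks of $\mathbb P_i$-probability $1-o(1)$,
$$\mathbb P(V=n\mid\text{network})\ge(1-o(1))\,\mathbb P_i(V=n).$$
By Bayes' formula, the laws of the network under $\mathbb P_i$ and under $\mathbb P_i(\,\cdot\mid V=n)$ are at total variation distance $o(1)$. The conclusions of Step 2 therefore hold given $V=n$.

**Step 4: removing the marked edge.** Consider a quadrangulation with two marked vertices $u\ne v$, and let $\mathrm{Aut}$ be its group of automorphisms fixing both. It has $4n/|\mathrm{Aut}|$ rootings and gives $\xi_u/|\mathrm{Aut}|$ triples. So the ensemble of Theorem 2 is $\mathbb P_i(\,\cdot\mid V=n)$ reweighted by $1/\xi_u$.

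This weight is bounded, has a positive limiting mean, and is asymptotically independent of $(\log N-\gamma i)/\sqrt i$. The reweighting therefore changes none of the limits. ∎
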